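\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[bookmarks=false]{hyperref}

\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\twoone}{II$_1$ }

\begin{document}

\title{On conjugacy of Haagerup subalgebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao, Kunnawalkam Elayavalli, Patchell and Tan constructed a non Gamma \twoone factor in which any two embeddings of a separable algebra with Haagerup's property are unitarily conjugate. We give a short proof of their theorem. It uses neither HNN extensions, nor intertwining theory, nor structure theorems for amalgamated free products. Its only analytic step is an inequality for positive definite functions, which comes directly from the definitions of Haagerup's property and of Kazhdan's property (T) for groups. The additional properties of their factor follow from the same construction.
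\end{abstract}

\maketitle

\section{Statements of main results}

This note is about making many isomorphic subalgebras of a \twoone factor unitarily conjugate without creating central sequences. All embeddings are unital, normal and trace preserving.

\subsection*{Conjugating Haagerup subalgebras}
We reprove the main theorem of Gao, Kunnawalkam Elayavalli, Patchell and Tan \cite[Theorem A]{GKEPT}, including the value of the density character.

\begin{main}\label{A}
There is a non Gamma \twoone factor $M$ of density character $2^{\aleph_0}$ with the following property. If $A$ is a separable tracial von Neumann algebra with Haagerup's property and $\pi_1,\pi_2:A\to M$ are embeddings, then some unitary $u\in M$ satisfies $u\pi_1(a)u^*=\pi_2(a)$ for all $a\in A$.
\end{main}

The proof in \cite{GKEPT} has two parts. First, conjugating unitaries are adjoined by HNN extensions \cite{Ued05,FV12}, each of which is realized inside a tower of three amalgamated free products. Second, as in \cite{CIKE}, a property (T) subfactor is kept irreducible by the relative commutant theorem of Ioana, Peterson and Popa \cite{IPP}. The hypothesis of that theorem is checked using Popa's intertwining theorem \cite{Pop06}, the theorem of Connes and Jones \cite{CJ85}, and permanence results for Haagerup's property. One can shorten the first part by using Ueda's description of an HNN extension as a corner \cite{Ued08}, or the recent model in \cite{GKEPTe}, but this leaves the second part in place. Fullness of some related constructions is obtained in \cite{GJKEP} from weak coarseness of bimodules. That method does not apply here, since we must amalgamate over arbitrary Haagerup subalgebras.

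Our argument replaces both parts. We arrange only that embeddings of separable Haagerup algebras \emph{extend} to larger separable algebras, which takes one amalgamated free product per step. Conjugacy then follows by extending from $A\oplus A$ to $\M_2\otimes A$ (Lemma \ref{conj}). To rule out property Gamma, we write a matrix coefficient of the conjugation action of a Kazhdan group in terms of the expectation $E_A$, and compose $E_A$ with the compact maps given by Haagerup's property. This produces positive definite functions vanishing at infinity. They satisfy Kazhdan's inequality, and so does their limit (Lemma \ref{gap}). Beyond textbook facts, the proof of Theorem \ref{A} thus needs only the existence of amalgamated free products and of an ICC group with property (T).

Several of the ideas have earlier sources. The plan of iterating transfinitely over a property (T) base is that of \cite{GKEPT}, following \cite{CIKE}. The $2\times2$ matrix trick is the one behind \cite[Proposition 3.1]{Ued08}. Turning compact completely positive maps into positive definite functions goes back to \cite{Cho83,CJ85}. Lemma \ref{gap} is modeled on the familiar proof that amalgamating over an amenable algebra gives a weakly coarse bimodule, and we sum over the steps of the construction as in \cite[Section 2]{GJKEP}. The conclusion of that lemma could also be deduced from \cite{IPP,Pop06,CJ85}. What we add is its direct proof, and the reduction of the whole theorem to it.

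\subsection*{Indecomposability and structural properties}
Some further properties are established in \cite{GKEPT}, where the first item below is stated for Haagerup algebras only. We recover them without changing the construction.

\begin{main}\label{B}
The factor $M$ constructed for Theorem \ref{A} also satisfies the following.
\begin{enumerate}
\item Every separable tracial von Neumann algebra embeds in $M$.
\item For any Haar unitaries $v_1,v_2\in M$ there are Haar unitaries $w_1,v,w_2\in M$ such that consecutive terms of $v_1,w_1,v,w_2,v_2$ commute. Consequently the $1$-bounded entropy satisfies $h(M)\le0$.
\item $M$ is not isomorphic to a tracial ultraproduct over a countably incomplete ultrafilter, and $M$ is not existentially closed.
\end{enumerate}
\end{main}

In \cite{GKEPT}, the entropy bound is obtained by adding the handle construction of \cite{CIKE} to the induction and applying the independence and lifting theorems of \cite{Pop14,HI}. The statement on ultraproducts is deduced there from \cite{AKE}. We need none of these results. Commuting paths of length four are also the basis of the $3$-handle construction \cite{GKEP}.

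The remaining indecomposability results of \cite{GKEPT}, such as primeness and absence of Cartan subalgebras, hold in every \twoone factor whose Haar unitaries are all conjugate, so they apply to $M$ unchanged. We do not treat the separate theorems of that paper on existentially closed factors and on perturbations.

\section{Preliminaries}

\subsection{Notation and background}
A tracial von Neumann algebra $N$ comes with a faithful normal tracial state $\tau$, and $\langle x,y\rangle=\tau(y^*x)$. Inclusions preserve the unit and the trace. For $A\subset N$ we write $E_A$ for the trace preserving conditional expectation and $N\ominus A$ for its kernel. Separability and density character refer to $\|\cdot\|_2$. We put $\fc=2^{\aleph_0}$, and write $e_{ij}$ for the matrix units of $\M_2=\M_2(\C)$. The \emph{inductive limit} of a chain of tracial von Neumann algebras is the von Neumann algebra generated by their union in the GNS representation of its trace.

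We say that $A$ has \emph{Haagerup's property} if there is a net of normal completely positive maps $\phi_k:A\to A$, with $\tau\circ\phi_k\le\tau$, which extend to compact operators on $L^2(A)$ and satisfy $\|\phi_k(a)-a\|_2\to0$ for all $a\in A$. This does not depend on the trace \cite{Jol02}. The maps $\phi_k\oplus\phi_k$ and $\id\otimes\phi_k$ show that $A\oplus A$ and $\M_2\otimes A$ inherit the property.

Given $A\subset N$ and $A\subset B$, the \emph{amalgamated free product} $P=N*_AB$ is a tracial von Neumann algebra generated by copies of $N$ and $B$ that agree on $A$ (see \cite[Section 3]{Pop93}). A \emph{reduced word} is a nonempty product of letters taken alternately from $N\ominus A$ and $B\ominus A$. Reduced words are orthogonal to $A$, and together with $A$ they span a dense subspace of $L^2(P)$. Two reduced words are orthogonal if they have different lengths or begin on different sides.

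A countable group $\Gamma$ has \emph{property (T)} if there are a finite set $S\subset\Gamma$ and $\kappa>0$ such that
\begin{equation}\label{T}
\kappa\|\xi\|^2\le\sum_{s\in S}\|\sigma(s)\xi-\xi\|^2
\end{equation}
for every vector $\xi$ in every unitary representation $\sigma$ of $\Gamma$ without nonzero invariant vectors. We call $(S,\kappa)$ a \emph{Kazhdan pair}. The group $\Lambda=SL_3(\Z)$ is ICC and has property (T), and the same holds for $\Lambda\times\Lambda$ (see \cite[Chapter 1]{BHV} for property (T)). The canonical unitaries of $L\Gamma$ are denoted $u_g$.

\subsection{Facts used only for Theorem \ref{B}}\label{facts}
The factor $L\F_2$ has Haagerup's property \cite{Haa79,Cho83}.

An ultrafilter $\cU$ is \emph{countably incomplete} if it contains a sequence of sets with empty intersection. We call $M$ \emph{existentially closed} if, for every tracial $P\supset M$, the diagonal embedding of $M$ into some ultrapower $M^\cU$ extends to $P$.

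The $1$-bounded entropy $h(Q:M)$ of a diffuse subalgebra $Q\subset M$ is defined in \cite{Hay18}, and $h(M)=h(M:M)$. We use three of its properties; see \cite[Appendix A]{Hay18} or the summary in \cite[Section 2.3]{KEP}.
\begin{enumerate}
\item[(a)] $h(Q:M)\le0$ if $Q$ is abelian.
\item[(b)] $h(Q_1\vee Q_2:M)\le h(Q_1:M)+h(Q_2:M)$ if $Q_1\cap Q_2$ is diffuse.
\item[(c)] $h(\bigvee_iQ_i:M)=\sup_ih(Q_i:M)$ for an increasing chain $(Q_i)$.
\end{enumerate}

\section{Proof of main results}

\subsection{Conjugating subalgebras}

\begin{defn}
A tracial von Neumann algebra $N$ has the \emph{extension property} if, whenever $A\subset B$ are separable tracial von Neumann algebras and $A$ has Haagerup's property, every embedding $A\to N$ extends to an embedding $B\to N$.
\end{defn}

\begin{lem}\label{conj}
Suppose that $\M_2\otimes M$ has the extension property. Then any two embeddings $\pi_1,\pi_2:A\to M$ of a separable algebra with Haagerup's property are unitarily conjugate.
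\end{lem}

\begin{proof}
View $A\oplus A$ as the diagonal of $\M_2\otimes A$, and extend the diagonal embedding $\pi_1\oplus\pi_2$ to $\rho:\M_2\otimes A\to\M_2\otimes M$. Then $\rho(e_{21}\otimes1)$ is a partial isometry from $e_{11}\otimes1$ to $e_{22}\otimes1$, so it equals $e_{21}\otimes u$ for a unitary $u\in M$. Applying $\rho$ to the identity $(e_{21}\otimes1)(e_{11}\otimes a)=(e_{22}\otimes a)(e_{21}\otimes1)$ gives $u\pi_1(a)=\pi_2(a)u$.
\end{proof}

An embedding $A\to N$ always extends to $B$ once $N$ is enlarged to $N*_AB$. The next lemma shows that this enlargement adds no almost central vectors.

\begin{lem}\label{gap}
Let $\Gamma$ be an infinite group with Kazhdan pair $(S,\kappa)$, and let $N$ be a tracial von Neumann algebra containing $L\Gamma$. Let $P=N*_AB$, where $A$ has Haagerup's property. Then every $z\in L^2(P)\ominus L^2(N)$ satisfies
\begin{equation}\label{gapeq}
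\kappa\|z\|_2^2\le\sum_{s\in S}\|u_szu_s^*-z\|_2^2 .
\end{equation}
\end{lem}

\begin{proof}
Let $Y$ be the span of the reduced words whose first letter is in $B\ominus A$. Then $YN\subset Y$: split a final letter $c\in N$ as $E_A(c)+(c-E_A(c))$ and absorb $E_A(c)$ into the preceding letter. The words in $(N\ominus A)Y$ begin on the other side, so
\begin{equation}\label{free}
\langle xy,y'\rangle=\langle E_A(x)y,y'\rangle\qquad(x\in N,\ y,y'\in Y).
\end{equation}
The span of $NY$ is dense in $L^2(P)\ominus L^2(N)$, so we may assume that $z=\sum_{i=1}^nx_iy_i$ with $x_i\in N$ and $y_i\in Y$. By \eqref{free},
\[
f(g):=\langle u_gzu_g^*,z\rangle=\sum_{i,j}\big\langle E_A(x_j^*u_gx_i)\,y_iu_g^*,\,y_j\big\rangle\qquad(g\in\Gamma).
\]
Let $(\phi_k)$ witness Haagerup's property for $A$, put $\Phi_k=\phi_k\circ E_A$, and define
\[
f_k(g)=\sum_{i,j}\big\langle \Phi_k(x_j^*u_gx_i)\,y_iu_g^*,\,y_j\big\rangle .
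\]
Since $|\langle ay_iu_g^*,y_j\rangle|\le\|a\|_2\|y_i\|\|y_j\|_2$ for $a\in A$, we have $f_k\to f$ pointwise. The same bound shows that each $f_k$ vanishes at infinity, because $(u_g)_{g\in\Gamma}$ is orthonormal and the operators $\xi\mapsto\Phi_k(x_j^*\xi x_i)$ are compact on $L^2(N)$. Finally $f_k$ is positive definite, because $\Phi_k$ is completely positive and
\[
f_k(h^{-1}g)=\sum_{i,j}\big\langle \Phi_k\big((u_hx_j)^*(u_gx_i)\big)\,y_iu_g^*,\,y_ju_h^*\big\rangle .
\]

All matrix coefficients of the GNS representation of $f_k$ are uniform limits of linear combinations of translates of $f_k$, so they vanish at infinity. As $\Gamma$ is infinite, this representation has no nonzero invariant vector. Applying \eqref{T} to its cyclic vector gives
\[
\kappa f_k(e)\le2\sum_{s\in S}\big(f_k(e)-\operatorname{Re}f_k(s)\big).
\]
Passing to the limit gives the same inequality for $f$, which is \eqref{gapeq}.
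\end{proof}

\subsection{The inductive construction}

\begin{proof}[Proof of Theorem \ref{A}]
Let $\Gamma=\Lambda\times\Lambda$, with Kazhdan pair $(S,\kappa)$. (Any ICC group with property (T) would do; the product form is used only for Theorem \ref{B}(3).)

\emph{Construction.} A \emph{task} in a tracial von Neumann algebra $Q$ is an inclusion $A\subset B$ of separable tracial von Neumann algebras, where $A$ has Haagerup's property, together with an embedding $\pi:A\to Q$. Tasks are taken up to isomorphism of the inclusion. The inclusion is determined by the moments of countably many generators, and $\pi$ by countably many elements of $Q$. So if $Q$ has density character at most $\fc$, there are at most $\fc^{\aleph_0}=\fc$ tasks in $Q$. There are exactly $\fc$, as one sees by taking $\C\subset\C^2$ with varying traces.

Starting from $N_0=\M_2\otimes L\Gamma$, we build a chain $(N_\alpha)_{\alpha\le\theta}$ in $\omega_1$ consecutive rounds of $\fc$ steps each, so that $\theta$ is the ordinal product $\fc\cdot\omega_1$. At the start of a round, list all tasks in the algebra built so far. At each step $\alpha$ of the round, take the next task $(A\subset B,\pi)$ on the list and put
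\[
N_{\alpha+1}=N_\alpha*_AB,
\]
with $A$ embedded in $N_\alpha$ by $\pi$. At limit ordinals take inductive limits. There are $\fc$ steps in all and each adds countably many generators, so every $N_\alpha$ has density character at most $\fc$. Put $N=N_\theta$ and $M=\M_2'\cap N$. Then $N=\M_2\otimes M$ and $L\Gamma\subset M$.

\emph{Conjugacy.} Each element of $N$ is a $\|\cdot\|_2$-limit of a sequence from $\bigcup_{\alpha<\theta}N_\alpha$, and any countable set of rounds is followed by a further round. Hence each separable subalgebra of $N$ is already present at the start of some round. Every task in $N$ is therefore listed in some round, and the corresponding step extends $\pi$ to $B$. So $N$ has the extension property, and Lemma \ref{conj} gives the conjugacy statement for $M$.

\emph{Spectral gap.} Put $H_\alpha=L^2(N_{\alpha+1})\ominus L^2(N_\alpha)$. Since we took inductive limits at limit ordinals,
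\begin{equation}\label{sum}
L^2(N)=L^2(N_0)\oplus\bigoplus_{\alpha<\theta}H_\alpha ,
\end{equation}
and each summand is invariant under conjugation by the $u_g$. Let $x\in M$ have trace zero. Its component in each $H_\alpha$ satisfies \eqref{gapeq}, by Lemma \ref{gap}. Its remaining component $E_{N_0}(x)$ commutes with $\M_2$, so it lies in $L\Gamma\ominus\C$. Because $\Gamma$ is ICC, the conjugation representation on $\ell^2(\Gamma\setminus\{e\})$ has no nonzero invariant vector, so by \eqref{T} this component satisfies \eqref{gapeq} too. Adding these inequalities, we obtain
\begin{equation}\label{full}
\kappa\|x-\tau(x)\|_2^2\le\sum_{s\in S}\|u_sx-xu_s\|_2^2\qquad\text{for all }x\in M.
\end{equation}
Thus the infinite dimensional algebra $M$ is a \twoone factor without property Gamma, and $M'\cap M^\cU=\C$ for every ultrafilter $\cU$.

Finally, $H_\alpha\ne0$ whenever the task at step $\alpha$ has $B\neq A$, and this happens $\fc$ times. So the density character of $N$, and hence of $M$, is exactly $\fc$.
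\end{proof}

\subsection{Structural properties}
We keep the notation of the preceding proof.

\begin{proof}[Proof of Theorem \ref{B}]
(1) The factor $M$ itself has the extension property. Indeed, given a task $(A\subset B,\pi)$ in $M$, extend $\id\otimes\pi:\M_2\otimes A\to N$ to $\M_2\otimes B$. The extension is the identity on $\M_2$, so it maps $1\otimes B$ into $M$. Now take $A=\C$.

(2) Choose a round at whose start $v_1$ and $v_2$ are present. One of its steps is $N_{\alpha+1}=N_\alpha*_{\M_2}(\M_2\otimes L\Z)$, amalgamated over our fixed copy of $\M_2$. The generator $v$ of this $L\Z$ is a Haar unitary in $M$. Since $E_{\M_2}=\tau$ on $M$, alternating products of nonzero powers of $v_i$ and $v$ are reduced words, and so have trace zero. Thus $\{v_i,v\}''\cong L\F_2$ for $i=1,2$. The extension property of $M$, applied to $L\F_2\subset L(\F_2\times\Z)$, gives a Haar unitary $w_i\in M$ commuting with both $v_i$ and $v$.

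The entropy bound follows by a standard argument (compare \cite[Section 5]{KEP}). By (a) and (c) of Section \ref{facts} and Zorn's lemma, there is a subalgebra $Q\ni v_1$ which is maximal subject to $h(Q:M)\le0$. By (a) and (b), any Haar unitary commuting with a Haar unitary of $Q$ belongs to $Q$. Following the paths just constructed, we see that $Q$ contains every Haar unitary of $M$. These generate $M$, so $Q=M$.

(3) Apply Lemma \ref{gap} to the subgroup $\Lambda\times\{e\}$. It shows that an element of $M$ commuting with this subgroup has zero component in every $H_\alpha$ of \eqref{sum}. Hence
\begin{equation}\label{comm}
L(\Lambda\times\{e\})'\cap M\subset N_0\cap M=L\Gamma .
\end{equation}
Suppose that $M=\prod_{i\to\cU}M_i$ with $\cU$ countably incomplete. We contradict \eqref{comm} by the usual diagonal argument. Enumerate the countably many conditions
\[
[w,u_{(\lambda,e)}]=0\quad(\lambda\in\Lambda),\qquad\langle w,u_g\rangle=0\quad(g\in\Gamma)
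\]
on a unitary $w$. The first $n$ of them are satisfied by $w^{(n)}=u_{(e,\mu)}$ for a suitable $\mu\in\Lambda$, since $\Lambda$ is infinite. Represent the $u_g$ and the $w^{(n)}$ by families of unitaries. Choose sets $I_1\supset I_2\supset\cdots$ in $\cU$, with empty intersection, such that for $i\in I_n$ the $i$-th coordinates satisfy the first $n$ conditions for $w^{(n)}$ to within $1/n$. Put $w_i=w^{(n)}_i$ for $i\in I_n\setminus I_{n+1}$, and $w_i=1$ for $i\notin I_1$. The unitary $w=(w_i)$ satisfies all the conditions. By \eqref{comm} it is then both in $L\Gamma$ and orthogonal to $L\Gamma$, which is impossible.

Lastly, if $M$ were existentially closed, the inclusion $M\subset\M_2\otimes M$ would give a copy of $\M_2$ in some $M'\cap M^\cU$, contrary to \eqref{full}.
\end{proof}

\end{document}
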